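\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}

\title{Real Schubert varieties\\ that are topological manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be the group of real points of a simply connected semisimple algebraic group over $\R$, and let $Q$ be a parabolic subgroup. The orbits of a minimal parabolic subgroup decompose the real flag manifold $G/Q$ into cells. The closure $X$ of a cell is a \emph{real Schubert variety}; it is the set of real points of a complex Schubert variety $X_\C$. The loop group of $G$ similarly gives Schubert varieties in the real affine Grassmannian $\cL$. We find all points at which a Schubert variety in $G/Q$ is a topological manifold, and all Schubert varieties in $\cL$ that are topological manifolds.

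A singular variety can be a topological manifold. This happens for cuspidal curves, and Brieskorn \cite{brieskorn} found normal complex examples. Juteau and Williamson \cite{jw} proved that it never happens for complex Schubert varieties. The homology of real Schubert varieties has long been studied \cite{bs,dkv,koch}, but the corresponding question for them appears to have remained unanswered. The complex arguments use equivariant cohomology for a compact torus, which has no adequate counterpart here. Moreover, when $G$ is not split, most Schubert cells of $X_\C$ do not correspond to cells of $X$.

\begin{theorem}\label{smooth}
Suppose that no simple factor of $G$ is a split or complex group of type $G_2$. Let $p$ be a point of a Schubert variety $X\subset G/Q$. The following conditions are equivalent:
\begin{enumerate}
\item[a)] $X_\C$ is smooth at $p$;
\item[b)] $X$ is a topological manifold near $p$;
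\item[c)] $X$ is a mod $2$ homology manifold near $p$.
\end{enumerate}
\end{theorem}

Only (c) $\Rightarrow$ (a) needs proof. For complex groups it is known, by \cite{jw} and work of Dyer \cite{dyer2}. For split groups it is what the complex case and the degree-halving principle of Borel and Haefliger \cite{bh} would predict. (Compare also the geometric extensions of Hone and Williamson \cite{hw}, which Hone has applied to real varieties.) Our proof treats all real forms together.

The split group $G_2$ is a true exception. Its singular manifold points are listed in Proposition~\ref{g2}, and we call them \emph{exceptional}. A Schubert variety is a product over the simple factors of $G$, so we obtain an answer for every group.

\begin{corollary}\label{allG}
For arbitrary $G$, the variety $X$ is a topological manifold near $p$ if and only if each component of $p$ is a smooth point or an exceptional point of the corresponding factor.
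\end{corollary}

The proof also locates the smooth points. Take $Q$ minimal, so that cells and Schubert varieties are indexed by the restricted Weyl group $W$.

\begin{corollary}\label{locus}
Let $G$ be simple and neither split nor complex, and let $x\le w$ in $W$.
\begin{enumerate}
\item[a)] If $W$ is simply laced, $X_w$ is smooth at $x$ if and only if the Schubert variety of $w$ for the complex group with Weyl group $W$ is smooth at $x$.
\item[b)] If $W$ has type $B_n$ or $F_4$, $X_w$ is smooth at $x$ if and only if the complex Schubert varieties of $w$ for both of the mutually dual root systems with Weyl group $W$ are smooth at $x$.
\end{enumerate}
\end{corollary}

Now let $G$ be simple and noncompact, and put $\cL=G(\R[z,z^{-1}])/G(\R[z])$. By a theorem of Quillen \cite{mq}, $\cL$ is homotopy equivalent to the loop space of the compact symmetric space $U/K$ dual to $G/K$. The orbit of the base point under a proper standard parabolic subgroup of the loop group is a smooth Schubert variety, called a \emph{closed parabolic orbit}. For complex $G$, Billey and Mitchell \cite{bm} showed that no other Schubert variety satisfies integral Poincar\'e duality; see \cite{hr} for smoothness in twisted affine Grassmannians. For real groups there are further manifolds.

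\begin{theorem}\label{loops}
A Schubert variety $X\subset\cL$ is a topological manifold exactly in the following cases:
\begin{enumerate}
\item[a)] $X$ is a closed parabolic orbit;
\item[b)] $U/K$ is an even-dimensional sphere, $\C P^n$, $\HH P^n$ or the Cayley plane, and $X$ is the Schubert variety with four cells;
\item[c)] $G$ is split of type $G_2$ and $\dim X=3$.
\end{enumerate}
The varieties in (b) and (c) are singular.
\end{theorem}

In case (c), $X$ is homeomorphic to $\R P^3$. For the spheres in case (b), the link of the singular locus is a Kervaire sphere. In particular Theorem~\ref{smooth} does not extend to $\cL$. We do not determine the individual manifold points of the other Schubert varieties in $\cL$.

\bigskip
\noindent\emph{Outline of the proofs:} We follow the attracting set of a fixed point as a one-parameter subgroup moves from the dominant chamber to the antidominant one. The set starts as a cell and ends as a transverse slice. Because real algebraic sets are mod $2$ cycles, its total Betti number cannot drop along the way. Local Poincar\'e duality says that this number ends at $1$, so it equals $1$ throughout. This substitutes for equivariant localization as used by Brion \cite{brion}, and it forces the fixed sets of rank two to be smooth. A Hartogs-type argument then shows that the slice is the graph of a polynomial map. Over $\C$, the reduction to rank two is due to Dyer \cite{dyer2} and to Carrell and Kuttler \cite{ck}. From \cite{ck} we also take the idea of projecting onto the span of the invariant curves and testing the projection along two of them.

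For Theorem~\ref{loops}, the same count shows that the Bruhat interval of a manifold is palindromic. These intervals are classified in \cite{bm}, and we go through the list.

\section{Notation}

Let $\Sigma$ be the restricted root system of $G$. We use one notation for two cases.

\medskip
\noindent\emph{Finite case:} $\cG=G$, $\cB$ is a minimal parabolic subgroup, $A=\exp\fa$ is the identity component of a maximal split torus in $\cB$, and $W$ is the Weyl group of $\Sigma$. The roots are the elements of $\Sigma$.

\medskip
\noindent\emph{Affine case:} $\cG=G(\R[z,z^{-1}])$, and $\cB\subset G(\R[z])$ consists of the loops whose value at $z=0$ lies in the minimal parabolic subgroup. We enlarge $A$ and $\fa$ by the rescalings of $z$. The roots are the $\beta+n\delta$ with $\beta\in\Sigma$ and $n\in\Z$. The group $W$ is the affine Weyl group of $\Sigma'=\{\beta\in\Sigma:2\beta\notin\Sigma\}$, with generators $s_0,\dots,s_n$ in Bourbaki's numbering.

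\medskip
In both cases $\Phi$ is the set of roots $\beta$ such that $\beta/2$ is not a root. For $\beta\in\Phi$ put
\[
\fn_\beta=\fg_\beta\oplus\fg_{2\beta},\qquad N_\beta=\exp\fn_\beta,\qquad m_\beta=m_{s_\beta}=\dim\fn_\beta .
\]
The multiplicities $m_\beta$ are $W$-invariant. We write $m(x)$ for their sum over the letters of a reduced word for $x$. An element of $\fa$ is \emph{dominant} if all positive roots are strictly positive on it. We identify $W$ with the set of $A$-fixed points of $\cG/\cB$. The following facts are standard; see \cite{bt,dkv} in the finite case and \cite{mq,nadler} in the affine case.

\medskip
\noindent\emph{Cells:} The cell $C_x=\cB x$ is $A$-equivariantly isomorphic to the product of the $N_\beta$ with $\beta>0$ and $x^{-1}\beta<0$. It has dimension $m(x)$. The closure $X_w$ of $C_w$ is the union of the $C_x$ with $x\le w$. It is a real algebraic subset of the projective space of a finite-dimensional diagonalizable $A$-module. The classes $[X_x]$ form a basis of its mod $2$ homology. Schubert varieties in $G/Q$ and $\cL$ have the same description in terms of minimal coset representatives. Their preimages in $\cG/\cB$ are Schubert varieties and fibre over them with smooth fibres, so local questions may be treated in $\cG/\cB$.

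\medskip
\noindent\emph{Spheres:} If $\beta>0$ and $x<y=s_\beta x$, then $N_\beta$ fixes $x$ and acts freely on $N_\beta y$. The set $N_\beta y\cup\{x\}$ is a sphere of dimension $m_\beta$.

\medskip
\noindent\emph{Slices:} For $x\le w$, let $Z_x$ be the intersection of $X_w$ with the opposite cell of $x$. Then $x$ has an $A$-stable affine Zariski neighborhood in $X_w$ that is equivariantly isomorphic to $C_x\times Z_x$. If $a$ is dominant, $\exp(ta)$ contracts $Z_x$ to $x$ as $t\to+\infty$. Thus $Z_x$ is an open cone on a compact \emph{link}. Every point of $Z_x-\{x\}$ lies in a cell $C_y$ with $y>x$.

\medskip
\noindent\emph{Planes:} A \emph{plane} is a subspace $V\subset\fa^*$ spanned by two independent roots. The reflections in $\Phi\cap V$ generate a dihedral group $W_V$, with positive roots $\Phi^+\cap V$. The coset $W_Vx$ has a least element $x_0$, and $u\mapsto ux_0$ is an isomorphism of directed Bruhat graphs \cite{dyer1}. Hence
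\[
I_V(x)=\{u\in W_V: ux_0\le w\}
\]
is a Bruhat order ideal of $W_V$. It either has a greatest element, or has as maximal elements the two elements of some length $k\ge1$.

\medskip
\noindent\emph{Multiplicities:} We use three facts from the table in \cite[Ch.~X]{helgason}. Suppose $G$ is simple and neither split nor complex. Then $\Sigma$ is not of type $G_2$. If $s,t$ are reflections and $st$ has order $4$, then $m_s\ne m_t$. If $\Sigma$ has type $A_n$ with $n\ge2$, then $G$ is $SL_{n+1}(\HH)$ or $E_{6(-26)}$.

\medskip
\noindent\emph{Homology:} Coefficients are $\Z/2$ unless stated otherwise. We write $b(Y)$ for the total dimension of the Borel--Moore homology of $Y$. We call $Y$ a \emph{homology cell of dimension $d$} if $b(Y)=1$ and the nonzero group is in degree $d$. If $X_w$ is a homology manifold near $x$, then $Z_x$ is a homology cell, and $X_w$ is a homology manifold near every $y\in[x,w]$. A subset of a manifold is called \emph{smooth} at a point if it is a real analytic submanifold there.

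\section{Attracting sets and local Poincar\'e duality}

This section applies to both the finite and the affine case. Fix $X=X_w$.

\subsection{Crossing a wall}

The \emph{walls} are the hyperplanes $\beta^\perp\subset\fa$, where $\beta$ runs over the finitely many positive roots that occur in cells of $X$. An element $a\in\fa$ is \emph{regular} if it lies on no wall. For any $a$ put
\[
r_a(p)=\lim_{t\to-\infty}\exp(ta)\,p,\qquad X_x(a)=\{p\in X: r_a(p)=x\}.
\]
The attracting set $X_x(a)$ is Zariski closed in $C_x\times Z_x$, since it is a linear section in an equivariant affine embedding. For dominant $a$ we have $X_x(a)=C_x$ and $X_x(-a)=Z_x$.

In projective coordinates, $r_a(p)$ is the component of $p$ in the lowest eigenspace of $a$ that occurs in $p$. Therefore
\begin{equation}\label{near}
r_{a'}=r_{a'}\circ r_a\qquad\text{for all $a'$ close to $a$.}
\end{equation}
For regular $a$ the fixed points of $\exp(\R a)$ in $X$ are the elements of $[e,w]$. So $X_x(a)$ depends only on the chamber containing $a$.

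\begin{lemma}\label{wall}
Let $a$ lie on the wall of $\beta>0$ and on no other wall. Let $a_\pm$ be close to $a$, with $\beta(a_+)>0>\beta(a_-)$. Let $x\le w$ and $x<y=s_\beta x$.
\begin{enumerate}
\item[a)] If $y\not\le w$, then $X_x(a_+)=X_x(a_-)$.
\item[b)] If $y\le w$, then $X_y(a_+)\cong N_\beta\times X_y(a_-)$. Moreover $X_x(a_+)$ is Zariski closed in $X_x(a_-)$, with complement homeomorphic to $(N_\beta-\{1\})\times X_y(a_-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the description of the cells, the fixed set of $\exp(\R a)$ in $X$ is a disjoint union of points and of spheres in the direction $\beta$. In case (a), $x$ is an isolated fixed point, and (\ref{near}) shows that both sets equal $X_x(a)$.

In case (b), let $S$ be the sphere through $x$ and $y$. The map $r_{a_+}$ sends $S-\{x\}$ to $y$, and $r_{a_-}$ sends $S-\{y\}$ to $x$. By (\ref{near}),
\begin{align*}
X_x(a_+)&=r_a^{-1}(x), & X_x(a_-)&=r_a^{-1}(S-\{y\}),\\
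X_y(a_-)&=r_a^{-1}(y), & X_y(a_+)&=r_a^{-1}(S-\{x\}).
\end{align*}
On $r_a^{-1}(S)$ the map $r_a$ is a linear projection, so it is continuous. The group $N_\beta$ preserves $X$, commutes with $\exp(\R a)$, and acts simply transitively on $S-\{x\}$. It therefore trivializes $r_a$ over $S-\{x\}$.
\end{proof}

\subsection{The count}

The spheres in $X$ through $x$ are indexed by
\[
T(x)=\{\gamma\in\Phi: x^{-1}\gamma<0,\ s_\gamma x\le w\}.
\]
Positive elements of $T(x)$ lead down in Bruhat order and negative elements lead up. Put
\[
d_x(a)=\sum_{\gamma\in T(x),\ \gamma(a)>0}m_\gamma .
\]

\begin{proposition}\label{count}
Suppose $X$ is a homology manifold near $x$.
\begin{enumerate}
\item[a)] For regular $a$, the set $X_x(a)$ is a homology cell of dimension $d_x(a)$.
\item[b)] If $x<y=s_\beta x\le w$, and $a$ lies on the wall of $\beta$ and on no other wall, then $d_x(a)=d_y(a)$.
\end{enumerate}
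\end{proposition}

\begin{proof}
We use descending induction on $x$. Let $a$ lie on at most one wall. For a general dominant $a_0$, the line $a+ca_0$ crosses the walls one at a time. As $c$ runs from $+\infty$ to $-\infty$, it crosses each wall once, from the positive side to the negative side. The attracting set of $x$ starts as $C_x$ and ends as $Z_x$, so $b=1$ at both ends. We claim that $b$ never decreases.

Consider the wall of $\beta>0$, and put $y=s_\beta x$. If $y\not\le w$, the set does not change. If $y<x$, it loses a factor $N_\beta$. Then $b$ is unchanged and all degrees drop by $m_\beta$.

Suppose $x<y\le w$, and let $O=X_x(a_-)-X_x(a_+)$. By induction $X_y(a_-)$ is a homology cell of dimension $d=d_y(a_-)$. By Lemma~\ref{wall}, the Borel--Moore homology of $O$ has a basis of two classes, in degrees $d+1$ and $d+m_\beta$. The Zariski closure of $O$ lies in $X_x(a_-)$ and has the same dimension as $O$. It carries a mod $2$ fundamental class \cite{bh}, whose restriction to $O$ is nonzero. This restriction has degree $\dim O$, so $\dim O=d+m_\beta$, and it lies in the kernel of the boundary map
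\[
\partial:H^{BM}_*(O)\longrightarrow H^{BM}_{*-1}(X_x(a_+)).
\]
Hence $\operatorname{rank}\partial\le1$, and
\[
b(X_x(a_-))=b(X_x(a_+))+2-2\operatorname{rank}\partial\ \ge\ b(X_x(a_+)).
\]
This proves the claim.

It follows that $b=1$ all along the line, and that each $\partial$ has rank $1$. At a wall with $x<y\le w$, the homology cell $X_x(a_+)$ therefore has dimension $d$, and $X_x(a_-)$ has dimension $d+m_\beta$. So the dimension of the homology cell changes at every wall exactly as $d_x$ does. Both start at $m(x)$, which proves (a). We have also shown that $d_x(a_+)=d_y(a_-)$, which is (b).
\end{proof}

\subsection{Consequences for the Bruhat graph}

We now compare the two ends of an edge one plane at a time, as is done over $\C$ in \cite{dyer2,gg}.

\begin{corollary}\label{graph}
Suppose $X$ is a homology manifold near $x$.
\begin{enumerate}
\item[a)] $\sum_{\gamma\in T(x)}m_\gamma=m(w)$.
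\item[b)] Let $V$ be a plane and write $x=ux_0$. The elements of $I_V(x)$ that are $\ge u$ have a greatest element.
\item[c)] If $x=e$, the polynomial $\sum_{y\le w}t^{\ell(y)}$ is palindromic.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Applying Proposition~\ref{count}(b) to $a$ and $-a$ shows that the sum does not change along an upward edge. At $w$ it equals $m(w)$.

(b) Otherwise $I_V(x)$ has two maximal elements $v,v'$ of length $k>\ell(u)$, where lengths are taken in $W_V$. Choose $u'\ge u$ of length $k-1$. Renaming if necessary, $v=s_\beta u'$ with $\beta$ a simple root of $W_V$. Also $v'=s_\gamma u'$ for a positive root $\gamma\ne\beta$ in $V$. Put $x'=u'x_0$ and $y=vx_0$, and let $D$ be the set of positive roots in $T(x')\cap V$. Then
\[
T(x')\cap V=D\cup\{-\beta,-\gamma\},\qquad T(y)\cap V=s_\beta D\cup\{\beta\}.
\]
For $a\in\beta^\perp$, the roots in $V$ thus contribute $m_\gamma$ to $d_{x'}(a)-d_y(a)$ if $\gamma(a)<0$, and $0$ if $\gamma(a)>0$. Move $a$ inside $\beta^\perp$ across a general point of $V^\perp$. No root outside $V$ changes sign, so $d_{x'}-d_y$ changes. This contradicts Proposition~\ref{count}(b) at $x'$.

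(c) By (b), every ideal $I_V(y)$ is principal, and so has a regular Bruhat graph. The planes through $\beta$ partition the reflections other than $s_\beta$. Hence adjacent vertices of the Bruhat graph of $[e,w]$ have the same valence. By the Carrell--Peterson theorem \cite{carrell}, a lower interval with a regular Bruhat graph is palindromic.
\end{proof}

\section{Fixed sets of rank two}

In this section and the next we are in the finite case, and $G$ has no factor of type $G_2$. Fix $x\le w$. The exponential map identifies the opposite cell of $x$ with the $A$-module
\[
\fu=\bigoplus_{\gamma<0,\ x^{-1}\gamma<0}\fn_\gamma ,
\]
and $Z=Z_x$ with an $A$-stable algebraic subset of $\fu$. For a plane $V$, let $\fu_V$ be the sum of the $\fn_\gamma\subset\fu$ with $\gamma\in V$, and put $Z^V=Z\cap\fu_V$.

The derived group $G_V$ of the centralizer of $V^\perp$ has real rank two and Weyl group $W_V$. Its orbit through $x=ux_0$ is its full flag manifold, whose cells are the intersections with the $C_y$. So $Z^V$ is the slice at $u$ of the union of the Schubert varieties of $G_V$ indexed by $I_V(x)$.

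\subsection{Schubert varieties in rank two}

\begin{lemma}\label{ranktwo}
Let $u\le v$ in $W_V$. The Schubert variety $X_v$ of $G_V$ is smooth at $u$, except possibly when $W_V=\langle s,t\rangle$ has order $8$, $v=sts$ and $u\le s$. In that situation:
\begin{enumerate}
\item[a)] If $m_s\ne m_t$, then $X_v$ is singular at $u$.
\item[b)] If $m_s=m_t$, then $X_v$ is singular at $u$ for exactly one of the two choices of $s$. Passing to the dual root system interchanges the choices.
\end{enumerate}
At each of these singular points the local homology has total dimension $3$.
\end{lemma}

\begin{proof}
If $v=e$ or $v$ is the longest element, $X_v$ is smooth. If $\ell(v)$ is $1$ or $2$, then $X_v$ is the preimage of a point or a homogeneous sphere in a partial flag manifold, and is again smooth.

The remaining case is $v=sts$ with $W_V$ of order $8$. Here $X_v$ is the preimage of the union $Y$ of all lines through the base point $o$ of the generalized quadrangle $G_V/P_s$. The complement $Y-\{o\}$ is a single $P_s$-orbit, and $u$ maps to $o$ exactly when $u\le s$. The space $Y$ is obtained from an $S^{m_t}$-bundle over $S^{m_s}$ by collapsing a section. So the link of $o$ is an $S^{m_t-1}$-bundle over $S^{m_s}$. If $m_s\ne m_t$ its Euler class vanishes, and its total Betti number is $4$.

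If $m_s=m_t$, the relevant factor of $G$ is split or complex. Then $Y$ is a projective plane for one choice of $s$, and the cone over a conic for the other. The choice is determined by the length of the root of $s$. The link of the vertex of the cone is $S^1\sqcup S^1$ or $\R P^3$, and again has total Betti number $4$.
\end{proof}

\subsection{Passing to the fixed set}

We need a local form of the Bia{\l}ynicki-Birula decomposition. Given $a\in\fa$, the superscripts $+,0,-$ denote the sums of the positive, zero and negative eigenspaces of $a$. Put
\[
Z^0=Z\cap\fu^0,\qquad Z^{\ge}=Z\cap(\fu^0\oplus\fu^+).
\]
The map $r_a:Z^\ge\to Z^0$ is the linear projection.

\begin{lemma}\label{bb}
Suppose $Z$ is smooth at $z\in Z^0$. Then $Z^0$ is smooth at $z$, with tangent space $(T_zZ)^0$. Let $\pi:\fu\to\tau$ be a linear map that commutes with $a$ and is bijective on $T_zZ$. Then $z$ has a neighborhood $D$ in $Z^0$ such that $\pi$ is an analytic isomorphism of $r_a^{-1}(D)\subset Z^\ge$ onto $\pi(D)\times\tau^+$.
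\end{lemma}

\begin{proof}
Such a $\pi$ exists: project onto $T_zZ$. Let $\psi$ be the local inverse of $\pi|_Z$, defined on a product of balls $B^-\times B^0\times B^+$ about $\pi(z)$. It intertwines the vector fields generated by $a$. So $D=\psi(B^0)$ is a neighborhood of $z$ in $Z^0$, which gives the first statement.

As $t\to-\infty$ the flow contracts $B^0\times B^+$ to $B^0$. Hence $\psi(B^0\times B^+)\subset r_a^{-1}(D)$. Conversely, each point of $r_a^{-1}(D)$ flows into $\psi(B^0\times B^+)$. So $\psi$ extends along the flow to the required inverse.
\end{proof}

\begin{proposition}\label{fixed}
Suppose $X$ is a homology manifold near $x$ and $Z-\{0\}$ is smooth. Then $Z^V$ is smooth for every plane $V$.
\end{proposition}

\begin{proof}
Choose $a\in V^\perp$ on which no root outside $V$ vanishes, so that $Z^0=Z^V$. Let $a_0$ be dominant and $\varepsilon>0$ small. The elements $a\pm\varepsilon a_0$ are regular, and all weights of $\fu$ are negative on $a_0$. Up to Euclidean factors coming from $C_x$, we therefore have
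\[
X_x(a-\varepsilon a_0)=Z^\ge,\qquad X_x(a+\varepsilon a_0)=Z\cap\fu^+ .
\]
Both are homology cells by Proposition~\ref{count}, so their difference has $b\le2$. By Lemma~\ref{bb} this difference is a bundle of Euclidean spaces over $Z^V-\{0\}$. Hence $b(Z^V-\{0\})\le2$, and the local homology of $Z^V$ at $0$ has total dimension at most $1$.

By Corollary~\ref{graph}(b), $Z^V$ is the slice of a single Schubert variety of $G_V$. Lemma~\ref{ranktwo} now shows that it is smooth.
\end{proof}

\section{Proof of the Smoothness Theorem~\ref{smooth}}

Let $E$ be the set of negative roots in $T(x)$. For a summand $\fn_\gamma$ of $\fu$, the intersection $Z\cap\fn_\gamma$ is $\fn_\gamma$ if $\gamma\in E$, and is zero otherwise. Put $\tau=\bigoplus_{\gamma\in E}\fn_\gamma$, and let $\pi:\fu\to\tau$ be the projection.

\begin{lemma}\label{support}
If $0\ne z\in Z$, the closure of $Az$ meets $\fn_\gamma-\{0\}$ for some $\gamma\in E$. Every weight that occurs in $z$ lies in the convex cone spanned by $E$.
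\end{lemma}

\begin{proof}
The weights occurring in $z$ span a pointed cone. Let $\gamma\in\Phi$ span one of its extreme rays. Choose $a$ vanishing on this ray and positive on the rest of the cone. Then $r_a(z)$ is the $\fn_\gamma$-component of $z$. It is a nonzero point of $Z$, so $\gamma\in E$.
\end{proof}

\begin{proposition}\label{hartogs}
Suppose $Z-\{0\}$ is smooth and $Z^V$ is smooth for every plane $V$. Then $Z$ is the graph of a polynomial map on $\tau$, and $X_\C$ is smooth at $x$.
\end{proposition}

\begin{proof}
If $E$ has at most one element, then $Z=\tau$ by Lemma~\ref{support}. Otherwise choose $\alpha,\alpha'\in E$ spanning different extreme rays of the cone of $E$. Write $v_\alpha$ for the $\fn_\alpha$-component of $v\in\tau$.

\medskip
\emph{Step 1: $\pi$ maps $T_zZ$ isomorphically onto $\tau$ for every nonzero $z\in\fn_\alpha$.}
Let $V$ be a plane. The tangent space $T_0Z^V$ is $A$-stable. As in Lemma~\ref{bb}, its part in $\fn_\gamma$ is the tangent space of $Z\cap\fn_\gamma$. So $T_0Z^V=\tau\cap\fu_V$, and $\pi:Z^V\to\tau\cap\fu_V$ is a local isomorphism at $0$. Since $A$ contracts $Z^V$ to $0$, it is a local isomorphism everywhere.

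The group $\exp(\alpha^\perp)$ fixes $z$. Roots in different planes through $\alpha$, other than multiples of $\alpha$, have different restrictions to $\alpha^\perp$. Using Lemma~\ref{bb} again, we get
\[
T_zZ/\fn_\alpha=\bigoplus_{V\ni\alpha}(T_zZ\cap\fu_V)/\fn_\alpha=\bigoplus_{V\ni\alpha}T_zZ^V/\fn_\alpha .
\]
The space $\tau/\fn_\alpha$ has the corresponding decomposition, and $\pi$ is an isomorphism on each summand.

\medskip
\emph{Step 2: $\pi:Z\to\tau$ is invertible over the set $v_\alpha\ne0$.}
Choose $a$ vanishing on $\alpha$ and positive on the rest of the cone of $E$. By Lemma~\ref{support}, $Z=Z^\ge$ and $Z^0=\fn_\alpha$. Also $\tau=\fn_\alpha\oplus\tau^+$. By Step 1 and Lemma~\ref{bb}, $\pi$ is an analytic isomorphism over $v_\alpha\ne0$. Call its inverse $\psi$.

For fixed $v_\alpha\ne0$, each weight coordinate of $\psi$ is an analytic function on $\tau^+$. It is homogeneous for $\exp(\R a)$, which acts on $\tau^+$ with positive weights. So it is a polynomial on $\tau^+$, of degree bounded independently of $v_\alpha$.

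\medskip
\emph{Step 3: the inverse is a polynomial.}
Step 2 applies equally to $\alpha'$, and the two inverses agree where $v_\alpha\ne0$ and $v_{\alpha'}\ne0$. On that set $\psi$ is therefore also a polynomial in $v_\alpha$, of degree at most some $N$. Choose finitely many nonzero $c_i\in\fn_\alpha$ and polynomials $l_i$ such that $f=\sum_i f(c_i)\,l_i$ for all polynomials $f$ on $\fn_\alpha$ of degree at most $N$. On the same set,
\[
\psi(v_\alpha,v^+)=\sum_i l_i(v_\alpha)\,\psi(c_i,v^+).
\]
The right side is a polynomial map $\Psi:\tau\to\fu$. By continuity $\Psi$ is $A$-equivariant, $\pi\Psi$ is the identity, and the graph $\Gamma=\Psi(\tau)$ lies in $Z$.

\medskip
\emph{Step 4: $\Gamma=Z$.}
Since $X$ is the closure of a cell, the manifold $Z-\{0\}$ has pure dimension. By Step 1 this dimension is $\dim\tau$. So $\Gamma-\{0\}$ is open and closed in $Z-\{0\}$. By equivariance $\Gamma$ contains each $\fn_\gamma$ with $\gamma\in E$. By Lemma~\ref{support}, the $A$-stable set $Z-\Gamma$ is empty.

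\medskip
Finally, the complex slice is irreducible of dimension $\dim\tau$ and contains the complexified graph. So it equals that graph, and $X_\C$ is smooth at $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}]
We may assume that $Q$ is minimal and that $p=x\in W$. Suppose (c) holds. It then holds at every $y\in[x,w]$. By descending induction $X$ is smooth at all $y>x$, so $Z-\{0\}$ is smooth. Propositions~\ref{fixed} and~\ref{hartogs} give (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{locus}]
By Lemma~\ref{bb}, Proposition~\ref{hartogs} and descending induction, $X_w$ is smooth at $x$ if and only if $Z_y^V$ is smooth for all $y\in[x,w]$ and all planes $V$. This applies to complex groups as well.

Write $y=ux_0$. If two maximal elements of $I_V(y)$ lie above $u$, then $Z_y^V$ is a reducible analytic germ and is singular. Otherwise Lemma~\ref{ranktwo} decides. The only condition that depends on more than $W$ concerns the elements $sts$. There a group with $m_s\ne m_t$ is singular for both choices of $s$, and each of the two dual complex groups is singular for one choice.
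\end{proof}

\section{Loop spaces of rank one}\label{s:rankone}

Let $G$ have real rank one, and put $m_i=m_{s_i}$. Then $U/K$ is either the sphere $S^{m_0+1}$, with $m_1=m_0$, or a projective space with $m_0\in\{1,3,7\}$ and $m_1>m_0$. For each $k\ge0$ there is one Schubert variety $X_k\subset\cL$ with $k+1$ cells. The closed parabolic orbits are $X_0$ and $X_1$.

\begin{lemma}\label{k3}
If $X_k$ is a topological manifold and $k\ge2$, then $m_0$ is odd and $k=3$.
\end{lemma}

\begin{proof}
The Serre spectral sequence gives the familiar rings
\[
H^*(\cL;\Z)=
\begin{cases}
\Gamma[\xi] & \text{if $m_0$ is even,}\\
\Lambda[\xi]\otimes\Gamma[\eta] & \text{if $m_0$ is odd,}
\end{cases}
\]
where $\deg\xi=m_0$, $\deg\eta=m_0+m_1$, and $\Gamma$ denotes a divided power algebra. The ranks agree with the numbers of cells, so $H^*(X_k;\Z)$ is a truncation of this ring. A manifold $X_k$ would therefore be orientable and satisfy integral Poincar\'e duality.

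For even $m_0$, the relation $\xi\,\xi^{[k-1]}=k\,\xi^{[k]}$ rules out $k\ge2$. Let $m_0$ be odd. If $k$ is even, the top class is not a multiple of $\xi$. If $k=2l+1$, the relation $\eta\cdot\xi\eta^{[l-1]}=l\,\xi\eta^{[l]}$ forces $l=1$.
\end{proof}

\begin{proposition}\label{plumb}
If $m_0$ is odd, $X_3$ is a singular variety and a topological manifold.
\end{proposition}

\begin{proof}
The building of $\cG$ is a tree, and $\cL$ is its set of vertices of one type. Let $o'$ be the vertex fixed by $\cP_0=\cB\cup\cB s_0\cB$. Then $X_3$ consists of two $\cP_0$-orbits: the vertices at distance $1$ from $o'$, and those at distance $3$. The second orbit is open and smooth. So we need only study the slice $Z$ at $x=s_0$.

The Bott--Samelson manifold of $X_3$ is the space $B$ of walks $(o',v_1,v_2,v_3)$, with the map $f:B\to X_3$ given by $v_3$. It is bijective over the open orbit. The fibre over $x$ is the union of two spheres,
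\[
S_0=\{v_2=o',\ v_3=x\}\cong S^{m_0},\qquad S_1=\{v_1=v_3=x\}\cong S^{m_1}.
\]
Let $N$ be the root group of $s_0$. It acts simply transitively on $C_x$, so $M=f^{-1}(Z)$ is a smooth manifold of dimension $m_0+m_1$, transverse to the $N$-orbits. The two spheres meet in one point. They are transverse in $M$, because $v_1$ is a coordinate on $S_0$ and is constant on $S_1$. Let $R$ be the plumbing of their normal disc bundles. Then $x$ has a neighborhood in $Z$ homeomorphic to the cone on $L=\partial R$. We show that $L$ is a sphere.

Suppose $m_0\ge3$. Then $R$ is simply connected, and so is $L$ by general position. The intersection pairing on the reduced integral homology of $R$ is unimodular. Indeed $S_0\cdot S_1=\pm1$, and if $m_0=m_1$ the self-intersections vanish because $m_0$ is odd. So $L$ is a homotopy sphere of dimension at least $5$, and is homeomorphic to a sphere \cite{smale}.

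Suppose $m_0=1$. We claim that the normal line bundle of $S_1$ in $M$ is trivial. This is automatic if $m_1>1$. In general the $N$-orbits are transverse both to $M$ and to $\{v_1=x\}$, so we may compute the bundle in the latter, where it is homogeneous under the stabilizer of $x$. If $m_1=1$ then $G=SL_2(\R)$, and the bundle is homogeneous under $SO(2)$. The isotropy group $\{\pm1\}$ acts trivially, which proves the claim. Thus $R$ is $S^{m_1}\times[-1,1]$ with a $1$-handle joining its two boundary spheres, and $L$ is their connected sum.

It remains to see that $X_3$ is singular. Let $T$ be a maximal compact torus of $G$ centralizing the split torus. For $\beta\in\Sigma$, the space $\fg_\beta^T$ has dimension $0$ or $1$, according to the parity of $\dim\fg_\beta$. So the fixed set of $T$ in $X_3$ is the variety $X_3$ for $SL_2(\R)$, whose complexification is singular \cite{bm}. Fixed loci of tori in smooth varieties are smooth, so $X_3$ is singular.
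\end{proof}

\noindent\emph{Remark:} Suppose $U/K=S^{m+1}$. The normal bundle of $S_1$ was just seen to be homogeneous. So is that of $S_0$, which is the restriction of the normal bundle of $\{v_2=o'\}$ in $B$. In both cases the isotropy group $Spin(m)$ acts by the vector representation. So both bundles are $TS^m$, and $L$ is the Kervaire sphere of dimension $2m-1$. For $U/K=S^6$ it is an exotic $9$-sphere.

\section{Proof of Theorem~\ref{loops}}

By Section~\ref{s:rankone} we may assume that $G$ has real rank $n\ge2$. Let $X\subset\cL$ be a Schubert variety that is a topological manifold. Its preimage $X_w\subset\cG/\cB$ is also one.

\subsection{The palindromic list}

The length generating function of $[e,w]$ is the product of those of the finite Weyl group and of the Bruhat poset of $X$. By Corollary~\ref{graph}(c), the last of these is palindromic. That poset also belongs to a Schubert variety $X'$ in the complex affine Grassmannian of type $\Sigma'$.

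Following \cite{bm}, call $X'$ a \emph{chain} if it has one cell in each complex dimension up to its own. Its \emph{cup sequence} $(c_1,\dots,c_k)$ is defined by $\xi_1\xi_{i-1}=c_i\xi_i$, where $\xi_i\in H^{2i}(X';\Z)$ is the Schubert class.

\begin{theorem}[Billey--Mitchell {\cite[Theorem 1.4 and \S7]{bm}}]\label{list}
If $X'$ has a palindromic Poincar\'e polynomial, it is one of the following:
\begin{enumerate}
\item[(i)] a closed parabolic orbit;
\item[(ii)] a chain, obtained by applying to the base point an initial segment of one of the words in the table below;
\item[(iii)] in type $A_n$, a spiral variety $X_{n,k}$ with $k\ge2$, up to a diagram automorphism;
\item[(iv)] in type $B_3$, one variety of dimension $9$. Its top element $\lambda$ covers only $s_3\lambda$, and the product of the generators of $H^2$ and $H^{16}$ is twice a generator.
\end{enumerate}
\end{theorem}

\[
\begin{array}{c|l|l}
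\Sigma' & \text{word} & \text{cup sequence}\\ \hline
B_n,\ n\ge3 & 0,2,3,\dots,n,\dots,3,2,0\quad(*) & 1,\dots,1,2,1,\dots,1\\
C_n & 0,1,\dots,n,\dots,1 & 1,2,\dots,2\\
F_4 & 0,1,2,3,2,1,0\quad(*) & 1,1,1,2,1,1,1\\
F_4 & 0,1,2,3,4 & 1,1,1,2,2\\
G_2 & 0,2,1,2,1,2 & 1,1,3,2,3,1\\
G_2 & 0,2,1,2,0 & 1,1,3,2,2
\end{array}
\]

The full words marked $(*)$ give closed parabolic orbits, as do the segments whose cup sequence consists of $1$'s.

\begin{lemma}\label{mod2}
Suppose $X'$ is on this list and satisfies mod $2$ Poincar\'e duality. Then it is a closed parabolic orbit, or the chain $0,2,1$ in type $G_2$.
\end{lemma}

\begin{proof}
For a chain of length $k$ we have
\[
\xi_i\,\xi_{k-i}=\frac{c_kc_{k-1}\cdots c_{k-i+1}}{c_1c_2\cdots c_i}\,\xi_k .
\]
So mod $2$ duality holds exactly when the $2$-adic valuations of the cup sequence form a palindrome. The table leaves only the stated cases. The variety in (iv) fails because of the factor $2$.

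By a theorem of Mitchell \cite{mf}, $H_*(X_{n,k};\Z)$ is the $k$-th symmetric power of $H_*(\C P^n;\Z)=\langle b_0,\dots,b_n\rangle$ inside the Pontrjagin ring. As observed in \cite[\S11]{bm}, the diagonal of the fundamental class is $(\sum_i b_i\otimes b_{n-i})^k$. So the duality pairing has a monomial matrix whose nonzero entries are the multinomial coefficients. For $n,k\ge2$ one of these is the even number $k(k-1)$.
\end{proof}

\subsection{Equal multiplicities}

\noindent\emph{Complex groups:} Here $X=X'$ is simply connected, so it satisfies integral Poincar\'e duality. It is a closed parabolic orbit by \cite[Theorem 1.1]{bm}.

\bigskip
\noindent\emph{Split groups:} Here $X$ is the set of real points of $X'$, and matching Schubert classes gives a ring isomorphism $H^{2*}(X')\cong H^*(X)$. Indeed, for the Bott--Samelson resolution such an isomorphism is given by \cite{bh}. It restricts to the cohomology of the Schubert varieties, since in both settings the cycle of a subword maps to a Schubert class or to zero by the same rule.

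By Lemma~\ref{mod2}, $X$ is a closed parabolic orbit or the chain $0,2,1$ in type $G_2$. The latter is the only Schubert variety of dimension $3$ in that type. We check that it is a singular manifold.

In the basic representation, the chain $0,2$ is the projective plane spanned by its three extremal vectors. The subgroup $SL_2$ attached to $s_1$ fixes the first two, and the third is a highest weight vector of weight $c_3=3$. So $X$ is the join of a line and a twisted cubic:
\[
X=\{[x_0:x_1:u^3:u^2v:uv^2:v^3]\}\subset\R P^5 .
\]
It is singular along the line. The projection to $[x_0:x_1:u^3:v^3]$ is a continuous bijection onto $\R P^3$, hence a homeomorphism.

\bigskip
\noindent\emph{The groups $SL_{n+1}(\HH)$ and $E_{6(-26)}$:} For $SL_{n+1}(\HH)$, conjugation by $i\in\HH$ defines an involution of $X$. It acts on each root group $\HH$ with fixed set $\C$, so its fixed set in $X$ is $X'$. By Smith's theorem \cite[Ch.~V]{borel}, the fixed set of an involution of a mod $2$ homology manifold is again one. So $X'$ satisfies mod $2$ duality, and is a closed parabolic orbit by Lemma~\ref{mod2}.

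For $E_{6(-26)}$, first use an involution of the octonions with fixed algebra $\HH$. Its fixed set is the corresponding Schubert variety for $SL_3(\HH)$, and the same argument applies.

\subsection{Unequal multiplicities}

In the remaining cases $\Sigma'$ has type $B$, $C$ or $F_4$, and the two ends of each double bond have different multiplicities. The mod $2$ Betti numbers of $X$ are symmetric. For a chain this says that the multiplicities of its letters form a palindrome.

\bigskip
\noindent $B_n$, $n\ge3$: The multiplicities along the word are $\mu,\dots,\mu,\nu,\mu,\dots,\mu$, with $\nu\ne\mu$ in the middle. A palindromic initial segment either stops before $\nu$ or is the whole word. So it gives a closed parabolic orbit. In case (iv), the least positive dimension of a cell is $m_{s_0}=\mu$ and the least positive codimension is $m_{s_3}=\nu$. So the Betti numbers are not symmetric.

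\bigskip
\noindent $F_4$: The sequences are $\mu,\mu,\mu,\nu,\mu,\mu,\mu$ and $\mu,\mu,\mu,\nu,\nu$. Again every palindromic initial segment gives a closed parabolic orbit.

\bigskip
\noindent $C_n$: Put $\mu=m_{s_0}$ and $\nu=m_{s_1}\ne\mu$. Every letter other than $0$ and $n$ has multiplicity $\nu$. So the only possible palindrome of length greater than $1$ is $0,1,\dots,n$, with $m_{s_n}=\mu$. This variety has dimension $2\mu+(n-1)\nu$. Its fixed points in the coroot lattice $\Z^n$ are
\[
0,\ e_1,\ \dots,\ e_n,\ -e_n .
\]
Each nonzero one is the image of $0$ under a unique reflection, which is conjugate to $s_0$. Apply Corollary~\ref{graph}(a) to $X_w$ at $e$, and subtract the contribution of the finite Weyl group from both sides. We get
\[
(n+1)\mu=2\mu+(n-1)\nu ,
\]
which contradicts $\mu\ne\nu$.

\bigskip
Theorem~\ref{loops} is now proved. \qed

\section{The exceptional points in type $G_2$}

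Let $G$ be split of type $G_2$. It has two flag manifolds of dimension $5$, the quadric and the adjoint variety. Their Schubert varieties form chains $Y_0\subset\dots\subset Y_5$ and $Y'_0\subset\dots\subset Y'_5$. By Chevalley's formula the cup sequences are $(1,1,2,1,1)$ and $(1,3,2,3,1)$. Every Schubert variety of positive dimension in the full flag manifold is the preimage of one of these.

\begin{proposition}\label{g2}
The singular points near which one of these varieties is a mod $2$ homology manifold are the base point of $Y'_2$, and the points of $Y'_2-Y'_0$ in $Y'_4$. Near all of them it is a topological manifold.
\end{proposition}

The exceptional points are these points and their preimages in the full flag manifold.

\begin{proof}
The varieties $Y_1,Y_2,Y'_1$ are linear, and $Y_5,Y'_5$ are homogeneous. The varieties $Y_3$ and $Y_4$ are quadric cones. Their singular loci have links $S^0\times S^1$ and $S^1\times S^2$, which are not homology spheres. The variety $Y'_2$ is the cone over a twisted cubic, and is homeomorphic to $\R P^2$ by the projection used in the last section.

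The variety $Y'_3$ is the union of two orbits of a parabolic subgroup, and the open one is smooth. It fails mod $2$ duality by the cup sequence test of Lemma~\ref{mod2}. So it is not a homology manifold at any point of the closed orbit.

The variety $Y'_4$ is the union of three orbits, namely $Y'_0$, $Y'_2-Y'_0$ and $Y'_4-Y'_2$. Let $\alpha$ and $\beta$ be the short and long simple roots. The opposite cell transverse to $Y'_2$ has coordinates $x,y,z$ of weights $\beta$, $3\alpha+2\beta$ and $\alpha+\beta$. The divisor $Y'_4$ is cut out by a function of weight $3\alpha+3\beta$, hence by a combination of $xy$ and $z^3$. Both coefficients are nonzero, because Schubert varieties are normal. The surface $xy=z^3$ is singular, and its real points project homeomorphically onto the $(x,y)$-plane. So $Y'_4$ is a manifold away from $Y'_0$. Since it fails mod $2$ duality, it is not a homology manifold at $Y'_0$.
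\end{proof}

\begin{proof}[Proof of Corollary~\ref{allG}]
A product of manifolds is a manifold. Conversely, suppose $X$ is a manifold near $p$. By the K\"unneth formula, each factor is a homology manifold over every field near the corresponding component of $p$. For a complex $G_2$ factor this implies smoothness by \cite{jw}. For a split $G_2$ factor apply Proposition~\ref{g2}, and for any other factor apply Theorem~\ref{smooth}.
\end{proof}

\end{document}
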